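\documentclass[11pt,a4paper,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\di}{\mathrm{d}}
\newcommand{\zb}{\bar z}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Dp}{\Delta_\phi}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfk}{\mathbf{k}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The accuracy of the thermal OPE in momentum space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the standard assumptions of the thermal bootstrap, we prove that the operator product expansion of a scalar two-point function is an asymptotic series in momentum space, and we bound its remainder. Let $D$ be the distance of the complex frequency $\omega$ from the real timelike frequencies $|\omega|\geq k$. For every $\epsilon>0$, the series truncated at dimension about $D/2T$ reproduces the retarded function up to an error $e^{-(1-\epsilon)D/2T}$ times an explicit power. This holds in any dimension and for any ratio of frequency to momentum. At the Matsubara frequencies $D=\sqrt{k^2+\omega_n^2}$. We show that the rate is optimal for $|\Re\omega|\leq k$, and that the same assumptions allow no such expansion on the timelike axis. As an application we derive sum rules for the spectral density with exponentially small errors.
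\end{abstract}

\section{Introduction}

On $S^1\times\mathbb{R}^{d-1}$ the operator product expansion (OPE) of a conformal field theory (CFT) converges at separations smaller than the inverse temperature $\beta=1/T$ \cite{Iliesiu}. Response functions, however, are Fourier transforms, and they involve all separations. The OPE is routinely applied to them term by term \cite{CaronHuot,Katz}, and one would like to know how large the resulting error is.

Manenti \cite{Manenti} computed the Fourier transform of a thermal conformal block and argued that the sum over blocks describes the correlator at large spatial momentum $k$. He concluded that the spectral density is asymptotically supported on $|\omega|\geq k$ and deduced a family of sum rules. He expected corrections of order $e^{-\beta k}$, and left their control as an open problem.

The expansion has been studied a great deal since then. At fixed $k$ the retarded function has a convergent expansion at short times \cite{Arnaudo}, which is the Borel transform of the large frequency series \cite{Transport}. This can be used to control the error when $\Im\omega$ is large, but it gains nothing from large $k$. In \cite{Barrat} the retarded function is written for any $k$ as the sum over blocks plus an ``arc'' term, which is described as exponentially small at large frequency and which absorbs the effect of exchanging sums and integrals. In holographic theories the exponential corrections have been computed from the bulk wave equation \cite{Afkhami,JiaRangamani}, and the Borel singularities at fixed $k/\omega$ were located in \cite{GrassiJia}. For a general CFT with $k$ and $\omega$ both allowed to grow, we know of no proof that the series is asymptotic and of no bound on its remainder.

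Here we supply both. The relevant scale turns out to be the distance from $\omega$ to the branch cuts of the blocks, $(-\infty,-k]\cup[k,\infty)$. For $\Im\omega\geq0$ it is
\begin{equation}\label{eq:D}
D=\begin{cases}\min\big(|\omega-k|,|\omega+k|\big)\,,& |\Re\omega|\leq k\,,\\[2pt] \Im\omega\,,&|\Re\omega|\geq k\,.\end{cases}
\end{equation}
We show that, for every $R<1$ close to one, the retarded function obeys
\begin{equation}\label{eq:intro}
G(k,\omega)=\sum_{\Delta\,\lesssim\,R\beta D/2}a_\CO\,G_\CO(k,\omega)+O\big(\text{power}\times e^{-R\beta D/2}\big)\,,
\end{equation}
where $G_\CO$ are the momentum space blocks. The precise statement, valid for any truncation, is \eqref{eq:main}. Apart from $d$ and the external dimension, the theory enters the bound only through the number $\sum|a_\CO|R^\Delta$. We assume nothing about late times, quasinormal modes or the Regge limit. For $|\Re\omega|\leq k$ the rate $\beta D/2$ is the best possible. In particular, at fixed frequency the error is in general of order $e^{-\beta k/2}$ rather than $e^{-\beta k}$.

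The difficulty is that, when $k\gg\Im\omega$, the region outside the reach of the OPE is suppressed only by oscillations. We turn the oscillations into damping by moving the integral to complex time and complex distance at once. To do so we combine two known domains of analyticity. One is given by the relativistic Kubo-Martin-Schwinger (KMS) condition of Bros and Buchholz \cite{BB1}. The other comes from quantizing the theory along a spatial direction \cite{Iliesiu}. The new ingredient is a surface in the union of these domains on which the Fourier kernel is as small as $e^{-R\beta D/2}$ wherever the OPE is not used.

The bound has two consequences at real frequency. The first is that the spectral density decays like $e^{-\beta(k-|\omega|)/2}$ at spacelike momenta. This rate is not new: in a smeared sense it follows from the relativistic KMS condition \cite{BB1,BB2}, and at fixed $\omega$ it was obtained in \cite{Banerjee}. We get it at each value of $k$, with a constant given by OPE data. The second is a corrected form of the sum rules of \cite{Manenti}, which holds with exponential accuracy. In their original form these sum rules can fail already at relative order $T/k$.

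Section~\ref{sec:complex} lists our assumptions and continues the correlator to complex separations. Section~\ref{sec:FT} writes the retarded function as a contour integral, and section~\ref{sec:bound} proves the bound. The spectral density is treated in section~\ref{sec:spectral}. The examples of sections~\ref{sec:examples} and~\ref{sec:2d} show in what sense the results are optimal. Two computations are left to the appendices.

\section{The correlator at complex separations}\label{sec:complex}

\subsection{Assumptions}

Set $\beta=1$ and $\nu=(d-2)/2$, with $d\geq2$. Let $\phi$ be a Hermitian scalar primary of dimension $\Dp>0$, and let $g(\tau,r)=\langle\phi(\tau,\bfx)\phi(0)\rangle_\beta$ with $r=|\bfx|$. We extend $g$ to an even function of $r$. In terms of $z=\tau+ir$ and $\zb=\tau-ir$, the thermal block of an operator of dimension $\Delta$ and spin $J$ is
\begin{equation}\label{eq:block}
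g_\CO=(z\zb)^{\frac{\Delta-J}{2}-\Dp}P_J(z,\zb)\,,\qquad
P_J(z,\zb)=\frac{J!}{(2\nu)_J}\sum_{j=0}^J\frac{(\nu)_j(\nu)_{J-j}}{j!\,(J-j)!}\,z^j\zb^{J-j}\,.
\end{equation}
Here $P_J$ is the harmonic polynomial $|x|^JC_J^{(\nu)}(\tau/|x|)$ divided by $C_J^{(\nu)}(1)$. For $d=2$ it reduces to $(z^J+\zb^J)/2$. Its coefficients are non-negative and add up to one.

We use three properties of $g$, all standard for a unitary CFT \cite{Iliesiu}.
\begin{itemize}
\item[(A)] \emph{The OPE converges absolutely.} For $0<\tau^2+r^2<1$ we have $g=\sum_\CO a_\CO\,g_\CO$. The coefficients are real, the spins are even, $\Delta\geq J$, and there are finitely many terms below any dimension. Moreover
\begin{equation}
A(R)\equiv\sum_\CO|a_\CO|\,R^\Delta<\infty\qquad\text{for all }0<R<1\,.
\end{equation}
\item[(B)] \emph{Quantization along the circle.} We have $g(\tau,r)=g(-\tau,r)=g(1-\tau,r)$, and there is a positive measure $\mu$ such that
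\begin{equation}\label{eq:B}
g(\tau,r)=\int\di\mu(E,p)\,e^{-E\tau+ipr}\,,\qquad 0<\tau<1\,.
\end{equation}
\item[(C)] \emph{Quantization along a spatial direction.} There is a positive measure $\mu'$, supported on $E\geq|p|$, such that
\begin{equation}\label{eq:C}
g(\tau,r)=\int\di\mu'(E,p)\,e^{-Er+ip\tau}\,,\qquad r>0\,.
\end{equation}
\end{itemize}
In \eqref{eq:B}, $E$ and $p$ are the energy and the momentum along $\bfx$ that $\phi$ transfers to the thermal state. In \eqref{eq:C} they are the energy and the Kaluza-Klein momentum of the theory on a spatial circle, and the support condition expresses causality. This is the representation used in section 3.4 of \cite{Iliesiu}.

Throughout, $C$ denotes a constant that depends only on $d$ and $\Dp$ and may change from line to line.

\subsection{Four regions of analyticity}

Now let $x=(\tau,r)\in\mathbb{C}^2$, so that $z$ and $\zb$ are independent, and put $\|x\|=\max(|z|,|\zb|)$. Consider the convex open sets
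\begin{equation}
T_\pm=\big\{|\Im r|<\pm\Re\tau<1-|\Im r|\big\}\,,\qquad S_\pm=\big\{|\Im\tau|<\pm\Re r\big\}\,.
\end{equation}
In $T_\pm$ the real parts of $z$ and $\zb$ have the same sign, while in $S_\pm$ their imaginary parts have opposite signs. In both cases $z\zb\notin(-\infty,0]$. The blocks, defined with the principal branch, are thus holomorphic in all four regions, even if we drop the upper bound on $\pm\Re\tau$. Since $\Delta\geq J$ they satisfy
\begin{equation}\label{eq:blockbound}
|g_\CO(x)|\leq|z\zb|^{-\Dp}\,\|x\|^\Delta\,.
\end{equation}
By (A), the OPE converges locally uniformly in the part of these regions where $\|x\|<1$.

Let us continue $g$ itself. In $S_+$ the integrand of \eqref{eq:C} is bounded by $e^{-E(\Re r-|\Im\tau|)}$. Hence $g$ is holomorphic there and
\begin{equation}\label{eq:Sbound}
|g(\tau,r)|\leq g(0,\Re r-|\Im\tau|)\,.
\end{equation}
For $T_+$, fix a real $\tau\in(0,1)$. By \eqref{eq:B}, $g(\tau,\cdot)$ is the Fourier transform of a finite positive measure. The OPE continues it to the disk $|r|<\min(\tau,1-\tau)$, in which $\|x\|<1$. A classical theorem states that if the Fourier transform of a finite positive measure is holomorphic for $|r|<y_0$, then $e^{y|p|}$ is integrable for all $y<y_0$ \cite[Theorem 7.1.1]{Lukacs}. Therefore \eqref{eq:B} converges absolutely in $T_+$ and defines a holomorphic function, with
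\begin{equation}\label{eq:Tbound}
|g(\tau,r)|\leq g(\Re\tau,i\Im r)\,.
\end{equation}
So the relativistic KMS condition does not have to be assumed separately.

The regions $T_-$ and $S_-$ are reached by parity. Each nonempty intersection of two regions is convex and contains an open set of real points. The four continuations therefore agree and define a single holomorphic function on the union. For the same reason this function equals the OPE sum wherever $\|x\|<1$.

We also need a bound on $g$. Fix $\frac12\leq R<1$ and $0<\delta\leq\frac18$, put $b=\frac R2-\delta\geq\frac18$, and define the convex subsets
\begin{equation}
T^\delta_\pm=\big\{|\Im r|\leq b\,,\ \ \delta+|\Im r|\leq\pm\Re\tau\leq\tfrac12\big\}\,,\qquad
S^\delta_\pm=\big\{\delta+|\Im\tau|\leq\pm\Re r\big\}\,.
\end{equation}
On each of them $|z|,|\zb|\geq\delta$. We claim that
\begin{equation}\label{eq:gbound}
|g|\leq A(R)\,\delta^{-2\Dp}\qquad\text{on }T_\pm^\delta\text{ and }S_\pm^\delta\,.
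\end{equation}
On $S^\delta_+$ we have $|g|\leq g(0,\delta)$, by \eqref{eq:Sbound} and because $g(0,r)$ is non-increasing. The claim then follows from \eqref{eq:blockbound}. On $T^\delta_+$, let $y=\Im r$. As a function of real $\tau$, $g(\tau,iy)$ is convex and symmetric about $\frac12$, so it is non-increasing for $\tau\leq\frac12$. Thus \eqref{eq:Tbound} gives $|g|\leq g(\delta+|y|,iy)$. At this point $z$ and $\zb$ both lie in $[\delta,R]$, and we can use \eqref{eq:blockbound} again.

\section{Fourier transform as a contour integral}\label{sec:FT}

\subsection{The retarded function}

For $k=|\bfk|$ and $\gamma\equiv\Im\omega>0$ the retarded function is
\begin{equation}\label{eq:GR}
G(k,\omega)=i\int\di^{d-1}\bfx\int_0^\infty\di t\;e^{i\omega t-i\bfk\cdot\bfx}\,\langle[\phi(t,\bfx),\phi(0)]\rangle_\beta\,.
\end{equation}
At real $r\neq0$ the function $g$ is holomorphic in the strip $|\Re\tau|<1$, cut along the imaginary axis for $|\Im\tau|\geq|r|$. The commutator is the discontinuity $g(it+0,r)-g(it-0,r)$. The time integral, with its factor of $i$, is therefore $\int_{\mathcal C_r}\di\tau\,e^{\omega\tau}g$. The contour $\mathcal C_r$ comes down on the left of the upper cut, passes below $i|r|$ and goes back up on the right.

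If $\omega=i\omega_n$ with $\omega_n=2\pi n>0$, we can take the two sides of $\mathcal C_r$ at $\Re\tau=\pm\frac12$, where they cancel by periodicity. What remains is the integral over the thermal circle. Hence $G(k,i\omega_n)$ is the Euclidean correlator at the $n$-th Matsubara frequency.

After the angular integration, \eqref{eq:GR} formally becomes $I[g]$, where
\begin{equation}\label{eq:I}
I[f]=\int_{-\infty}^\infty\di r\int_{\mathcal C_r}\di\tau\;w_k(r)\,e^{\omega\tau}f(\tau,r)
\end{equation}
and
\begin{equation}
w_k(r)=\tfrac12(2\pi)^{\nu+\frac12}k^{\frac12-\nu}\times
\begin{cases}|r|^{\nu+\frac12}J_{\nu-\frac12}(k|r|)\,,&k<1\,,\quad r\in\mathbb{R}\,,\\[3pt]
r^{\nu+\frac12}H^{(1)}_{\nu-\frac12}(kr)\,,&k\geq1\,,\quad0\leq\arg r\leq\pi\,.\end{cases}
\end{equation}
The first line is the usual radial kernel. The second has the same even part on the real line, because $H^{(1)}_\alpha(e^{i\pi}y)=-e^{-i\pi\alpha}H^{(2)}_\alpha(y)$, so it gives the same integral. It is holomorphic for $\Im r>0$ and continuous up to the real axis, for even and odd $d$ alike. The behavior of the Hankel function at zero and at infinity gives $|y^{\nu+1/2}H^{(1)}_{\nu-1/2}(y)|\leq C(1+|y|)^\nu e^{-\Im y}$ for $\Im y\geq0$. In both cases, then,
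\begin{equation}\label{eq:kernel}
\big|w_k(r)\,e^{\omega\tau}\big|\leq C\,(1+|r|)^{d-2}\,e^{-\Phi(x)}\,,\qquad
\Phi(x)=\gamma\Im\tau-\Re\omega\,\Re\tau+k\Im r\,.
\end{equation}

\subsection{Blocks and contact terms}

For $\Delta>2\Dp$ the integral $G_\CO=I[g_\CO]$ converges and equals
\begin{equation}\label{eq:GO}
G_\CO(k,\omega)=\pi^{\frac d2}\,2^{\Delta-2\Dp+d}\,
\frac{\Gamma\big(\frac{\Delta+J+d}{2}-\Dp\big)}{\Gamma\big(\Dp-\frac{\Delta-J}{2}\big)}\,
\frac{P_J(\omega+k,\omega-k)}{(k^2-\omega^2)^{\frac{\Delta+J+d}{2}-\Dp}}\,.
\end{equation}
This is the momentum space block of \cite{Manenti}, in the closed form that appears for instance in \cite{Barrat,GrassiJia}. Appendix~\ref{app:block} derives it in our conventions. It vanishes at the double twist dimensions $\Delta=2\Dp+J+2j$, $j=0,1,\dots$, and it is real and holomorphic on the interval $-k<\omega<k$.

For the finitely many operators with $\Delta\leq2\Dp$ we define $G_\CO$ by analytic continuation in $\Delta$. At a pole of \eqref{eq:GO} the residue is a real polynomial in $\omega^2$ and $k^2$, and we keep the finite part. For $L\geq0$ let
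\begin{equation}
g_L=\sum_{\Delta\leq2\Dp+L}a_\CO\,g_\CO\,,\qquad G_L=\sum_{\Delta\leq2\Dp+L}a_\CO\,G_\CO\,.
\end{equation}
The singularity at the origin leaves \eqref{eq:GR} ambiguous by contact terms. We fix them by defining $G=G_0+I[g-g_0]$. It follows that
\begin{equation}\label{eq:remainder}
G-G_L=I[g-g_L]\qquad\text{for all }L\geq0\,.
\end{equation}
With this choice the spectral density, namely the Fourier transform of the commutator, is $\rho(k,\omega)=2\Im G(k,\omega+i0)$ with no additional polynomial. For $g-g_0$ this relation holds at each $r\neq0$ and the $r$ integral converges at the origin. For a block it follows by continuation in $\Delta$.

\section{Truncating the OPE}\label{sec:bound}

\subsection{Choice of the contour}

Fix $\frac12\leq R<1$ and set
\begin{equation}
\Lambda=|\omega|+k\,,\qquad M=\frac{RD}{2}-2\,,\qquad\delta=\frac1{8\Lambda}\,,\qquad b=\frac R2-\delta\,.
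\end{equation}
We assume $M>0$, so that $\Lambda\geq D>4$. Given two angles $\theta_\pm\in[0,\frac\pi2]$, we define four points $x_{\sigma\sigma'}$, labeled by two signs, with coordinates
\begin{equation}\label{eq:vertices}
\tau=\sigma(\delta+b\sin\theta_\sigma)+ib\cos\theta_\sigma\,,\qquad
r=\sigma'(\delta+b\cos\theta_\sigma)+ib\sin\theta_\sigma\,.
\end{equation}
By inspection $x_{\sigma\sigma'}\in T^\delta_\sigma\cap S^\delta_{\sigma'}$ and $\|x_{\sigma\sigma'}\|\leq2b+\sqrt2\,\delta\leq R$. Let $\ell$ be the closed polygon
\begin{equation}
x_{++}\to x_{+-}\to x_{--}\to x_{-+}\to x_{++}\,.
\end{equation}
By convexity its sides lie in $T_+^\delta$, $S_-^\delta$, $T_-^\delta$ and $S_+^\delta$ respectively. Likewise, everywhere on $\ell$,
\begin{equation}\label{eq:onloop}
\delta\leq|z|,|\zb|\leq R\,,\qquad\Im r\geq0\,,\qquad\Im\tau\geq b\min_\sigma\cos\theta_\sigma\,.
\end{equation}
Letting $x=(\tau,r)$ run over $\ell$, we build three surfaces:
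\begin{equation}
\begin{aligned}
\Sigma_{\rm in}&=\{\lambda x:\ 0<\lambda\leq1\}\,,\qquad\Sigma_{\rm out}=\{\lambda x:\ \lambda\geq1\}\,,\\
\Sigma_{\rm tail}&=\{(\Re\tau+i\lambda\Im\tau,\ \lambda\Re r+i\Im r):\ \lambda\geq1\}\,.
\end{aligned}
\end{equation}
The cone $\Sigma_{\rm in}$ lies in the part of the four regions where the OPE converges. On $\Sigma_{\rm tail}$ only the Lorentzian time $\Im\tau$ and the real distance $\Re r$ are stretched. This operation preserves each of $T^\delta_\pm$ and $S^\delta_\pm$, so \eqref{eq:gbound} holds on all of $\Sigma_{\rm tail}$. The cone $\Sigma_{\rm out}$ eventually leaves $T_\pm$ and will be used only for blocks.

When $\theta_\pm=0$, $r$ is real and the slice of $\Sigma_{\rm in}\cup\Sigma_{\rm tail}$ at fixed $r\neq0$ is a contour of the type $\mathcal C_r$. It crosses the imaginary axis at the height $|r|\,b/(b+\delta)<|r|$. In this case the surface is just the domain of integration of \eqref{eq:I}. We keep $\theta_\pm=0$ if $k<1$ or if $|\Re\omega|>k$. Otherwise we choose
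\begin{equation}\label{eq:angles}
\cos\theta_\sigma=\frac{\gamma}{|k-\sigma\omega|}\,,\qquad\sin\theta_\sigma=\frac{k-\sigma\Re\omega}{|k-\sigma\omega|}\,.
\end{equation}

This change of surface does not affect $I[g-g_L]$. To see it, interpolate with the angles $u\theta_\pm$, $0\leq u\leq1$. All intermediate surfaces lie in the four regions and have $\Im r\geq0$. There $w_k\,e^{\omega\tau}(g-g_L)\,\di\tau\wedge\di r$ is a holomorphic two-form, hence closed, and Stokes' theorem applies.\footnote{Where the surfaces touch $\Im r=0$, replace $w_k(r)$ by $w_k(r+i\epsilon)$ and let $\epsilon\to0$ at the end, using dominated convergence.} There is no boundary term at $\lambda\to0$, because $g-g_L$ is bounded on $\Sigma_{\rm in}$ by \eqref{eq:power} below. There is none at $\lambda\to\infty$, because by \eqref{eq:onloop} the kernel decays exponentially in $\lambda$, uniformly in $u$, while everything else grows at most like a power.

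The purpose of \eqref{eq:angles} is to make the exponent in \eqref{eq:kernel} large. At the vertices
\begin{equation}
\Phi(x_{\sigma\sigma'})=b\big[\gamma\cos\theta_\sigma+(k-\sigma\Re\omega)\sin\theta_\sigma\big]-\sigma\delta\Re\omega\,.
\end{equation}
With the choice \eqref{eq:angles} the bracket equals $|k-\sigma\omega|\geq D$. In the cases where $\theta_\pm=0$ it equals $\gamma$, which is then at least $D-1$. So in all cases
\[
\Phi(x_{\sigma\sigma'})\geq b(D-1)-\delta|\omega|\geq\frac{RD}{2}-\frac12-2\delta\Lambda\geq M+1\,.
\]
Since $\Phi$ is linear, the same holds on all of $\ell$. In addition, \eqref{eq:onloop} gives $\Im\tau\geq\gamma/(8\Lambda)$ on $\ell$. Therefore
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi&\geq(M+1)\lambda&&\text{on }\Sigma_{\rm in}\cup\Sigma_{\rm out}\,,\\
\Phi&\geq M+1+\eta\,(\lambda-1)&&\text{on }\Sigma_{\rm tail}\,,\qquad\eta=\frac{\gamma^2}{8\Lambda}\,.
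\end{aligned}
\end{equation}

\subsection{The error bound}

For the finite sum $g_L$ we can deform $\Sigma_{\rm tail}$ into $\Sigma_{\rm out}$, along the segments that join points with the same $x$ and $\lambda$. These segments stay in the convex cones where the blocks are holomorphic, and on them $|z|,|\zb|\geq\delta$ and $\Im r\geq0$. By \eqref{eq:Phi} and linearity, the kernel decays exponentially in $\lambda$ on them. If $\theta_\pm=0$ only $\tau$ moves, so no analyticity of $w_k$ is needed. Thus \eqref{eq:remainder} becomes
\begin{equation}\label{eq:three}
G-G_L=\int_{\Sigma_{\rm in}}(g-g_L)\,\varpi-\int_{\Sigma_{\rm out}}g_L\,\varpi+\int_{\Sigma_{\rm tail}}g\,\varpi\,,\qquad\varpi=w_k(r)\,e^{\omega\tau}\,\di\tau\wedge\di r\,.
\end{equation}

For $x\in\ell$, \eqref{eq:blockbound} and \eqref{eq:onloop} give $|g_\CO(\lambda x)|\leq\lambda^{\Delta-2\Dp}\delta^{-2\Dp}R^\Delta$. In the first integral $\lambda\leq1$ and $\Delta-2\Dp>L$. In the second $\lambda\geq1$ and $\Delta-2\Dp\leq L$. In both $\lambda^{\Delta-2\Dp}\leq\lambda^L$, so that
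\begin{equation}\label{eq:power}
|g-g_L|\leq A(R)\,\delta^{-2\Dp}\lambda^L\ \text{ on }\Sigma_{\rm in}\,,\qquad
|g_L|\leq A(R)\,\delta^{-2\Dp}\lambda^L\ \text{ on }\Sigma_{\rm out}\,.
\end{equation}
In the third integral we use \eqref{eq:gbound}. Parametrize each side of $\ell$ linearly by $v\in[0,1]$. On all three surfaces $|r|\leq\lambda$ and $|\di\tau\wedge\di r|\leq4\lambda\,\di\lambda\,\di v$. Together with \eqref{eq:kernel} and \eqref{eq:Phi} this yields
\begin{equation}
\frac{|G-G_L|}{A(R)\,\delta^{-2\Dp}}\leq C\int_0^\infty\!\di\lambda\,\lambda^{L+1}(1+\lambda)^{d-2}e^{-(M+1)\lambda}+C\,e^{-M}\!\int_1^\infty\!\di\lambda\,\lambda^{d-1}e^{-\eta(\lambda-1)}\,.
\end{equation}
The maximum of $\lambda^Le^{-M\lambda}$ is $(L/eM)^L$, read as $1$ for $L=0$. Taking it out of the first integral leaves a constant. The same maximum bounds $e^{-M}$, which is the value at $\lambda=1$. The last integral is at most $C(1+1/\eta)^d$. We have proved the following.

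\begin{quote}
\emph{Let $g$ satisfy (A), (B) and (C). Let $k\geq0$, $\Im\omega>0$ and $\frac12\leq R<1$ be such that $M=RD/2-2$ is positive, and put $\Lambda=|\omega|+k$. Then for every $L\geq0$}
\begin{equation}\label{eq:main}
\Big|G(k,\omega)-\!\!\sum_{\Delta\leq2\Dp+L}\!\!a_\CO\,G_\CO(k,\omega)\Big|\leq C\,A(R)\,\Lambda^{2\Dp}\Big(1+\frac{\Lambda}{(\Im\omega)^2}\Big)^{d}\Big(\frac{L}{eM}\Big)^{L},
\end{equation}
\emph{where $C$ depends only on $d$ and $\Dp$. For $L=M$ the last factor is $e^2e^{-RD/2}$.}
\end{quote}

This includes all nonzero Matsubara frequencies, with $D=\sqrt{k^2+\omega_n^2}$. In appendix~\ref{app:zero} we show that the zero mode obeys the same bound, with $D=\Lambda=k$ and without the factor that contains $\Im\omega$.

Let us draw some consequences. First, rescale $(k,\omega)$ by a large factor $\kappa$ at fixed $L$. The right hand side of \eqref{eq:main} is $O(\kappa^{2\Dp-L})$, while a block scales as $\kappa^{2\Dp-\Delta-d}$. Since $L$ is arbitrary, the error of any truncation is at most of the order of the first omitted block. The OPE is thus an asymptotic series along every ray with $\Im\omega>0$.

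Second, suppose that $A(R)$ grows at most like a power of $1/(1-R)$. Choosing $R=1-1/D$ then gives an error equal to a power times $e^{-D/2}$, with no loss in the exponent.

Third, by subtracting two truncations we see that the terms of order $L$ grow no faster than $L!\,M^{-L}$. For imaginary $\omega$ and $k=0$, this excludes Borel singularities with action smaller than $|\omega|/2$. As a check, the black brane singularities found in \cite{GrassiJia} have, as $k\to0$, action of modulus $|\omega|/(2\sin\frac\pi d)$. This respects the bound and saturates it for $d=2$.

\section{Spectral density}\label{sec:spectral}

\subsection{Decay at spacelike momenta}

Take $2\leq\omega_*\leq k-10$ and set
\begin{equation}\label{eq:Lstar}
L=\frac{R\,(k-\omega_*-1)}{2}-2>0\,,\qquad\mathcal E=G-G_L\,.
\end{equation}
In the rectangle $|\Re\omega|\leq\omega_*+1$, $0<\gamma\leq1$ we have $M\geq L$ and $\Lambda\leq3k$. There \eqref{eq:main} gives
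\begin{equation}\label{eq:eps}
|\mathcal E|\leq\varepsilon\,\gamma^{-2d}\,,\qquad\varepsilon=C\,A(R)\,k^{2\Dp+d}\,e^{-R(k-\omega_*)/2}\,.
\end{equation}
The blocks are real on the bottom side of the rectangle, so on that side $\rho=2\Im\mathcal E(\omega+i0)$.

We reach the real axis by a standard device \cite[Theorem 3.1.11]{Hormander}. Let $f$ be a smooth function supported in $|\Omega|\leq\omega_*+1$, and put $F(\Omega,\gamma)=\sum_{j=0}^{2d}f^{(j)}(\Omega)(i\gamma)^j/j!$. The Cauchy-Riemann equation and an integration by parts give
\[
\frac{\di}{\di\gamma}\int\di\Omega\,F(\Omega,\gamma)\,\mathcal E(\Omega+i\gamma)=-i\,\frac{(i\gamma)^{2d}}{(2d)!}\int\di\Omega\,f^{(2d+1)}(\Omega)\,\mathcal E(\Omega+i\gamma)\,.
\]
Integrating over $0<\gamma\leq1$ and using \eqref{eq:eps} we find
\begin{equation}\label{eq:test}
\Big|\int\di\Omega\,f(\Omega)\,\rho(k,\Omega)\Big|\leq2\varepsilon\sum_{j=0}^{2d+1}\int\di\Omega\,|f^{(j)}(\Omega)|\,.
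\end{equation}
Let $\chi$ be a smooth even function that equals one for $|\Omega|\leq\omega_*$ and decreases to zero at $|\Omega|=\omega_*+1$, with a profile fixed once and for all. Recall that $\Omega\,\rho(k,\Omega)$ is a positive measure. The choice $f=\Omega\chi$ therefore gives
\begin{equation}\label{eq:rhobound}
0\leq\int_{-\omega_*}^{\omega_*}\di\Omega\;\Omega\,\rho(k,\Omega)\leq C\,A(R)\,k^{2\Dp+d+2}\,e^{-R(k-\omega_*)/2}\,.
\end{equation}
For $\omega_*=yk$ with fixed $y<1$ this is a quantitative form of the asymptotic spectrum condition of \cite{Manenti}.

\subsection{Sum rules with exponential accuracy}

At fixed $k$, $G$ is the Laplace transform of a tempered distribution. It thus obeys a dispersion relation in $\omega$ with finitely many subtractions. Let $s$ be an even integer larger than their number. Extend $G$ to the lower half plane by $G(\omega^*)=G(\omega)^*$ and define
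\begin{equation}
G_\chi(\omega)=\int\frac{\di\Omega}{2\pi}\,\frac{\chi(\Omega)\,\rho(k,\Omega)}{\Omega-\omega}\,.
\end{equation}
The difference $G-G_\chi$ has spectral density $(1-\chi)\rho$. It is holomorphic for $|\omega|<2$, and its $s$-th Taylor coefficient at the origin is $\int\frac{\di\Omega}{2\pi}(1-\chi)\,\rho\,\Omega^{-s-1}$.

We now compare it with $G_L$. On the unit circle \eqref{eq:eps} gives $|\mathcal E|\leq\varepsilon|\gamma|^{-2d}$, while \eqref{eq:test} with $f=\chi/(\Omega-\omega)$ gives $|G_\chi|\leq Ck\varepsilon|\gamma|^{-2d-2}$. On the same circle $|\omega^2-1|=2|\gamma|$. By the maximum principle, the holomorphic function $(\omega^2-1)^{2d+2}(\mathcal E-G_\chi)$ is bounded by $Ck\varepsilon$ in the unit disk. Hence $|G-G_\chi-G_L|\leq Ck\varepsilon$ for $|\omega|\leq\frac12$, and Cauchy's estimate leads to the sum rule
\begin{equation}\label{eq:sumrule}
\bigg|\int\frac{\di\Omega}{2\pi}\,\frac{1-\chi(\Omega)}{\Omega^{s+1}}\,\rho(k,\Omega)-\!\!\sum_{\Delta\leq2\Dp+L}\!\!\frac{a_\CO}{s!}\,\partial_\omega^sG_\CO(k,0)\bigg|\leq C\,2^sA(R)\,k^{2\Dp+d+1}e^{-R(k-\omega_*)/2}\,,
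\end{equation}
with $L$ as in \eqref{eq:Lstar}.

The sum rules of \cite{Manenti} involve the same moments, but with the integral restricted to $|\Omega|\geq k$. The bound \eqref{eq:rhobound} does not suppress the spacelike frequencies within a few $T$ of the light cone. We will see in section~\ref{sec:2d} that they must be kept.

\section{Examples in general dimensions}\label{sec:examples}

We will use the following remark twice. Let $f(z,\zb)$ be holomorphic for $\|x\|<1$, symmetric in $z\leftrightarrow\zb$ and even under $x\to-x$. Its homogeneous part of degree $m$ is a combination of the polynomials $(z\zb)^jP_J$ with $2j+J=m$ and $J$ even. By Cauchy's estimate it is $O(R_1^{-m})$ on the Euclidean unit sphere, for every $R_1<1$. Projecting on a given spin $J\leq m$ costs only a power of $m$. So $f$ has an expansion in these polynomials that converges as required in (A).

\subsection{A product of two free fields}\label{sec:product}

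Let $\phi=\varphi_1\varphi_2$, where the $\varphi_i$ are independent generalized free fields of dimension $h=\max(1,\nu)$. For $d\geq4$ they are ordinary free scalars. Then $\Dp=2h$ and
\begin{equation}
g=\big[(z\zb)^{-h}+H\big]^2\,,\qquad H=\sum_{m\neq0}\big[(z+m)(\zb+m)\big]^{-h}\,.
\end{equation}
Properties (B) and (C) hold for each factor and are preserved by products. Property (A) follows from the remark above, applied to $H$ and $H^2$.

The term $H^2$ contains only double twist blocks, which vanish in momentum space. The cross term contains the twists $2h+2j$. Only $j=0$ contributes: for $h=\nu$ the function $H$ is harmonic, and for $h=1$ the terms with $j\geq1$ have double twist dimensions. Apart from the identity we are left with one block for each even spin, with $\Delta=2h+J$. Expanding $H(z,0)$ and using \eqref{eq:GO} we obtain
\begin{equation}\label{eq:terms}
a_J=\frac{4\,\zeta(2h+J)\,(h)_J}{J!\,P_J(1,0)}\,,\qquad
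G_\CO=\pi^{\frac d2}\,2^{J+d-2h}\,\frac{\Gamma(J+\frac d2-h)}{\Gamma(h)}\,\frac{P_J(\omega+k,\omega-k)}{(k^2-\omega^2)^{J+\frac d2-h}}\,.
\end{equation}
Call their product $t_J$. For $\nu>0$ the polynomials $P_J$ have the generating function
\[
\sum_J\frac{(2\nu)_J}{J!}\,P_J(z,\zb)\,y^J=(1-zy)^{-\nu}(1-\zb y)^{-\nu}\,.
\]
Its even part has radius of convergence $1/\max(|z|,|\zb|)$. Hence $\limsup|P_J|^{1/J}=\max(|z|,|\zb|)$ along even $J$, and the same is clear for $\nu=0$. It follows that
\begin{equation}
\limsup_{J\to\infty}\Big|\frac{t_J}{J!}\Big|^{1/J}=\frac{2\max|\omega\pm k|}{|k^2-\omega^2|}=\frac2D\qquad\text{for }|\Re\omega|\leq k\,.
\end{equation}
On the other hand, $t_J$ is the difference of two consecutive truncations. If \eqref{eq:main} held with some $M'$ in place of $M$, the limit above would be at most $1/M'$. We conclude that, in every dimension and at every point with $|\Re\omega|\leq k$, \emph{the number $M$ cannot be replaced by anything larger than $D/2$.}

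We can also look directly at the smallest term. Along a ray with $0<|\Re\omega|\leq k$ the moduli $|\omega\pm k|$ differ. For $|\zb|<|z|$ the generating function gives $P_J(z,\zb)\sim P_J(1,0)\,z^J(1-\zb/z)^{-\nu}$ at large $J$. So there are $c>0$ and $J_0$, depending only on $d$ and the ray, such that for all $J\geq J_0$
\begin{equation}
|t_J|\geq c\,D^{2h-d}\,\Gamma(J)\Big(\frac2D\Big)^J\geq2c\,D^{2h-d-1}e^{-D/2}\,.
\end{equation}
Of the two truncations that differ by $t_J$, at least one has an error larger than half of this.

\subsection{An obstruction at timelike frequencies}\label{sec:timelike}

Our bound gives nothing on the timelike axis, where $D=0$. This is unavoidable under our assumptions. Take $\Dp=\frac{d+1}{2}$, a parameter $0<\xi\leq1$, and
\begin{equation}
g=\sum_{m\in\mathbb{Z}}\bigg[\frac1{\big((\tau+m)^2+r^2\big)^{\Dp}}+\frac{\xi}{\big((\tau+m)^2+r^2+1\big)^{\Dp}}\bigg]\,.
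\end{equation}
The second term is a Poisson kernel, whose Fourier transform is an exponential. With $Q=\sqrt{k^2-\omega^2}$ and $c_d=\pi^{\Dp}/\Gamma(\Dp)$ we find
\begin{equation}
G=c_d\big(-Q+\xi\,e^{-Q}\big)\,,\qquad\rho=2c_d\,(q+\xi\sin q)\quad\text{at }\omega=\sqrt{k^2+q^2}\,.
\end{equation}
Since $q+\xi\sin q\geq0$ for $q\geq0$, $g$ is a positive superposition of thermal propagators of mass $q$. It therefore satisfies (B) and (C). Moreover $g-(z\zb)^{-\Dp}$ is holomorphic for $\|x\|<1$. So (A) holds, and every block except the identity has double twist dimension.

Consequently $G_L=-c_dQ$ for all $L$, and the error is exactly $c_d\,\xi e^{-Q}$. On the timelike axis it oscillates forever without decaying. At $k=0$ its modulus is proportional to $e^{-\Im\omega}$, so our exponent there is within a factor of two of the best possible one. We do not claim that this $g$ comes from a CFT. The example shows that a pointwise expansion of $\rho$ at timelike momenta requires more than (A), (B) and (C). The same goes for an exact reconstruction of $G$ from its asymptotic series.

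\section{Example in two dimensions}\label{sec:2d}

Let us return to the example studied in \cite{Manenti}, a Virasoro primary with $\Dp=1$. Here $g=\pi^2/(\sin\pi z\,\sin\pi\zb)$, and the spectral density computed there can be written as
\begin{equation}\label{eq:rho2d}
\rho(k,\omega)=2\pi^2\bigg[\frac{1}{e^{(k-\omega)/2}+1}-\frac1{e^{(k+\omega)/2}+1}\bigg]\,.
\end{equation}
At fixed $0<\omega/k<1$ it behaves as $2\pi^2e^{-(k-\omega)/2}$, which saturates the rate in \eqref{eq:rhobound}.

Only the identity and the operators with $\Delta=J=2,4,\dots$ have nonzero blocks. The coefficients of the latter are $a_J=4(1-2^{1-J})\zeta(J)$. Up to a constant, \eqref{eq:GO} gives the series
\begin{equation}
G\sim-\pi\log(k^2-\omega^2)+\frac\pi2\sum_{J=2,4,\dots}a_J\,\Gamma(J)\bigg[\Big(\frac{2}{k-\omega}\Big)^J+\Big(\frac2{k+\omega}\Big)^J\bigg]\,,
\end{equation}
which again displays the growth $\Gamma(J)(2/D)^J$. For $\omega_*=yk$ with $0<y<1$, the sum rule \eqref{eq:sumrule} reads
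\begin{equation}\label{eq:sum2d}
\int\frac{\di\Omega}{2\pi}\,\frac{1-\chi(\Omega)}{\Omega^{s+1}}\,\rho(k,\Omega)=\frac{2\pi}{s\,k^s}+\frac{4\pi^3(s+1)}{3\,k^{s+2}}+\dots\,,
\end{equation}
where the two terms come from the identity and the stress tensor. The Sommerfeld expansion of the Fermi functions in \eqref{eq:rho2d} reproduces both.

The spacelike frequencies $|\Omega|<k$ contribute to the left hand side of \eqref{eq:sum2d}, at leading order,
\begin{equation}
\frac{2\pi}{k^{s+1}}\int_0^\infty\frac{\di u}{e^{u/2}+1}=\frac{4\pi\log2}{k^{s+1}}\,.
\end{equation}
This is larger than the stress tensor term. A sum rule restricted to $|\Omega|\geq k$ is therefore correct here only at the order of the identity, whereas \eqref{eq:sumrule} holds to all orders.

\section{Outlook}

We bounded the remainder of the thermal OPE in momentum space throughout the upper half of the frequency plane, and found the optimal exponential rate for $|\Re\omega|\leq k$. We did not try to optimize the powers in \eqref{eq:main}. To use the bound in numerical work one would also want an a priori estimate of $A(R)$ in terms of a few light operators.

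We expect the growth found in section~\ref{sec:product} to be typical. Large spin perturbation theory predicts double twist families whose thermal coefficients and anomalous dimensions behave as powers of the spin \cite{Iliesiu}. Inserted in \eqref{eq:GO}, they would give terms of size $J!\,(2/D)^J$ up to powers. We have not proved this for interacting theories.

Two other questions remain open. One is the best exponent for $|\Re\omega|>k$. The other is the extension to currents and to the stress tensor, which is the case relevant for transport. The contour of section~\ref{sec:bound} is purely kinematical, so the main task there is to establish \eqref{eq:blockbound} and \eqref{eq:gbound} for each tensor structure.

\appendix

\section{Transform of a single block}\label{app:block}

Let $a=\frac{\Delta-J}{2}-\Dp$. On the surface $\Sigma_{\rm in}\cup\Sigma_{\rm tail}$ with $\theta_\pm=0$, the integral $I[g_\CO]$ is holomorphic in $a$ for $\Re(2a+J)>0$. It is thus enough to compute it for $a>0$, when $\mathcal C_r$ can be collapsed onto the cut. For $J=0$ the discontinuity is $2i\sin(\pi a)(t^2-r^2)^a$. We use the integral of Riesz \cite{Riesz},
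\begin{equation}
\int_{t>|\bfx|}\di t\,\di^{d-1}\bfx\;e^{i\omega t-i\bfk\cdot\bfx}\,(t^2-\bfx^2)^a=\frac{\pi^{\frac d2-1}\,2^{2a+d-1}\,\Gamma(a+1)\,\Gamma(a+\frac d2)}{(k^2-\omega^2)^{a+\frac d2}}\,,
\end{equation}
and the identity $-\sin(\pi a)\Gamma(a+1)=\pi/\Gamma(-a)$. With $p=(i\omega,\bfk)$, so that $p^2=k^2-\omega^2$, we get
\begin{equation}
I\big[(z\zb)^a\big]=\pi^{\frac d2}\,2^{2a+d}\,\frac{\Gamma(a+\frac d2)}{\Gamma(-a)}\,(p^2)^{-a-\frac d2}\,.
\end{equation}
Now regard $P_J$ as a harmonic polynomial in $d$ variables. The Fourier kernel is $e^{-ip\cdot x}$, so inserting $P_J$ amounts to acting with $P_J(i\partial_p)$. For a homogeneous harmonic polynomial $P_J(\partial_p)f(p^2)=2^JP_J(p)f^{(J)}(p^2)$. In the notation of \eqref{eq:block}, $P_J(p)$ is $i^JP_J(\omega+k,\omega-k)$. The phases cancel and we obtain \eqref{eq:GO}.

\section{The Matsubara zero mode}\label{app:zero}

At $\omega=0$ the kernel does not decay along $\Sigma_{\rm tail}$, so we keep $\tau$ real instead. Here $D=\Lambda=k$ and $\delta=1/(8k)$. At nonzero momentum the Fourier transform of a block over Euclidean $\mathbb{R}^d$ is again \eqref{eq:GO}. With the subtraction of section~\ref{sec:FT}, the zero mode minus $G_L(k,0)$ is therefore
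\begin{equation}
\int_{-\infty}^\infty\di\tau\int_{-\infty}^\infty\di r\;w_k(r)\,\Big[\Theta\big(\tfrac12-|\tau|\big)\,g(\tau,r)-g_L(\tau,r)\Big]\,.
\end{equation}
At fixed $\tau\neq0$ the bracket is holomorphic in $r$ for $\Re r\neq0$ and for $|\Im r|<|\tau|$. It is polynomially bounded for $|\Re r|\geq\delta$. For $k>0$ the oscillatory $r$ integral is then evaluated by tilting both ends of the contour into the upper half plane. Put
\[
\lambda=\max\Big(\frac{|\tau|}{b+\delta},\frac{|\Re r|}{\delta}\Big)\,.
\]
For $g_L$ we move the contour to $\Im r=b\lambda$. As $\tau$ varies this sweeps out $\Sigma_{\rm in}\cup\Sigma_{\rm out}$ with $\theta_\pm=\frac\pi2$. On it $\Phi=kb\lambda\geq(M+1)\lambda$. For $g$ we move the contour to
\[
\Im r=b\min(\lambda,1)+\max(|\Re r|-\delta,0)\,.
\]
The part with $\lambda\leq1$ is again $\Sigma_{\rm in}$. The rest lies in $S^\delta_\pm$ if $|\Re r|\geq\delta$ and in $T^\delta_\pm$ otherwise, so \eqref{eq:gbound} applies to it. There $|\tau|\leq\frac12$ and $\Phi\geq M+1+k\max(|\Re r|-\delta,0)$, so this part contributes at most $C\,A(R)\,\delta^{-2\Dp}e^{-M}$. The two cones are estimated with \eqref{eq:power} as before. The total is at most $C\,A(R)\,k^{2\Dp}(L/eM)^L$, as claimed.

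\end{document}
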